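\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill{$\Box$}\bigskip}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\piv}{\operatorname{piv}}

\title{On Growth Functions of Hypergraphs over Finite Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider ideals of $l$-colorings of $k$-tuples of vectors in finite vector spaces over $\F$, that is, sets of such colorings closed under restriction to subspaces. They include hereditary properties of binary matroids and of $q$-analogues of $k$-uniform hypergraphs, and every ideal of ordered hypergraphs lifts to one of them. We establish for these ideals the counterpart of the Scheinerman--Zito hierarchy. The growth function is eventually a polynomial in $q^n$, or has order $q^{(1-1/r)n^2/2+bn/r}$ for some integers $r\ge2$ and $b$, or is at least $q^{n^2/2-cn}$ for every $n$, where $c$ depends only on $k$ and $q$. Ideals of the first two kinds are well-quasi-ordered and finitely based. For $k\ge3$ we also show that the limit of $n^{-2}\log_q|X_n|$ can be any number in $[1/2,\infty]$, and so we determine all its possible values.
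\end{abstract}

\section{Introduction}

Let $k\ge1$ and $l\ge2$ be integers and let $\F$ be the field with $q$ elements. A \emph{coloring} is a finite-dimensional vector space $U$ over $\F$ together with a map $\chi\colon U^k\to[l]=\{1,2,\dots,l\}$. We denote it simply by $U$, and we regard each subspace of $U$ as a coloring by restricting $\chi$. We write $A\preceq U$ if some injective linear map from $A$ to $U$ preserves the colors of all $k$-tuples. A class $X$ of colorings is an \emph{ideal} if $A\preceq U\in X$ implies $A\in X$. Its \emph{growth function} is $n\mapsto|X_n|$, where $X_n$ is the set of members of $X$ whose underlying space is $\F^n$.

Two special cases motivate this definition. If $\chi$ equals $1$ on dependent tuples and otherwise depends only on the span of the tuple, then it is an $l$-coloring of the $k$-dimensional subspaces of $U$. This is the $q$-analogue of an edge colored complete $k$-uniform hypergraph, and we call it a \emph{$q$-hypergraph}. For $k=1$ the ideals are the subspace-hereditary linear-invariant properties studied in property testing \cite{TZ}. With $q=l=2$ they include all hereditary properties of binary matroids.

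A basic problem for any kind of combinatorial objects is to decide which growth functions its ideals can have. For graphs, Scheinerman and Zito \cite{SZ} and Balogh, Bollob\'as and Weinreich \cite{BBW00} showed that the growth is polynomial, or exponential with an integer base, or at least $n^{n/2+o(n)}$, and that further jumps follow. Laskowski and Terry \cite{LT} extended this to every finite relational language. Jumps for ordered graphs were found in \cite{BBM,Klazar08,TW4}, and Han\v{c}l and Klazar \cite{HK} obtained two for ordered hypergraphs.

These theorems do not apply to vector spaces, where one may pass to subspaces but not to arbitrary subsets. The closest result we know is due to Grosser, Hatami, Nelson and Norin \cite{GHNN}. They proved that every infinite hereditary property of binary matroids has $\log_2|X_n|=(1-2^{-j}+o(1))2^n$ for an integer $j\ge0$. This describes the fastest growth. To our knowledge nothing general was known about the slow end of the scale, which is the end studied in \cite{Klazar08,HK}. Our first main result describes it for all $k$, $l$ and $q$.

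\begin{theorem}\label{T1}
There is a constant $c=c(k,q)$ such that every ideal $X$ of colorings satisfies exactly one of the following.
\begin{enumerate}
\item There is a polynomial $R$ with rational coefficients such that $|X_n|=R(q^n)$ for every $n>n_0$.
\item There are integers $r\ge2$ and $b$ such that
$|X_n|=\Theta\big(q^{(1-1/r)n^2/2+bn/r}\big)$.
\item $|X_n|\ge q^{n^2/2-cn}$ for every $n\in\mathbb{N}$.
\end{enumerate}
\end{theorem}

\noindent
Since $c$ does not depend on $X$, a single value $|X_n|<q^{n^2/2-cn}$ already forces case 1 or 2.

Every $r$ occurs and the threshold $n^2/2$ is tight, for each $k$ and with two colors. Take a flag $0=V_0\subset V_1\subset\dots\subset V_r=U$ and color each $k$-dimensional subspace $S$ by the parity of the least $i$ with $S\subset V_i$. These $q$-hypergraphs form an ideal $X^{(r)}$. If all steps of the flag have dimension at least $k$ then the coloring determines the flag, because for $i\ge2$ the space $V_{i-1}$ is spanned by the $k$-dimensional subspaces of $V_i$ colored by the parity of $i-1$. Counting flags gives $|X^{(r)}_n|=\Theta(q^{(1-1/r)n^2/2})$. The union of all $X^{(r)}$ must therefore be in case 3, and its growth function is $q^{n^2/2+O(n)}$.

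The \emph{lower} and \emph{upper exponent} of an ideal with members of all dimensions are the limit inferior and limit superior of $n^{-2}\log_q|X_n|$. Our second main result lists all exponents when $k\ge3$. The examples come from ideals of ordered hypergraphs.

\begin{theorem}\label{T2}
Let $k\ge3$. The set of lower exponents of ideals and the set of upper exponents of ideals are both equal to
$$
\Big\{\frac{r-1}{2r}:\ r\in\mathbb{N}\Big\}\cup\Big[\frac12,\,\infty\Big]\,.
$$
Each of these values is both the lower and the upper exponent of an ideal of two-colored $q$-hypergraphs.
\end{theorem}

\noindent
The threshold in Theorem~\ref{T1} is roughly the square root of $|\GL_n(q)|$, just as $n^{n/2}$ is roughly the square root of $n!$. Above it the analogy ends, since for sets the exponents remain discrete up to $n^{n+o(n)}$ in every arity \cite{LT}.

The proof of Theorem~\ref{T1} is structural and has the following consequence.

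\begin{corollary}\label{C1}
An ideal in case 1 or 2 is well-quasi-ordered by $\preceq$ and is defined by finitely many forbidden colorings. In particular, there are only countably many such ideals.
\end{corollary}

The article is organized as follows. In Section 2 we introduce the \emph{levels} of a coloring. They play the role that classes of twin vertices have in \cite{BBW00,LT}, but they form a poset rather than a partition. In Section 3 we bound the automorphism group in terms of this poset. Here we use a theorem of Liebeck, and through it the classification of finite simple groups. In Section 4 we show that a complicated coloring contains, in nearly any prescribed dimension, a \emph{critical} coloring, and that critical colorings have few automorphisms. In Section 5 we count the members of the remaining, \emph{tame}, ideals exactly and deduce Theorem~\ref{T1} and Corollary~\ref{C1}. Section 6 proves Theorem~\ref{T2}, and Section 7 states what is left open.

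We fix some notation. We write $\mathbb{N}=\{1,2,\dots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, and $p$ is the characteristic of $\F$. The symbol $\subset$ allows equality, and $\langle\cdots\rangle$ is the linear span. For a subspace $N\subset U$, $N^\perp$ is the space of linear functionals on $U$ that vanish on $N$. The group $\Aut(U)$ consists of the maps in $\GL(U)$ that preserve $\chi$. Throughout,
$$
s=k+4\quad\text{and}\quad\sigma=s-\tfrac12\,.
$$

\section{Free pairs and levels}

In this section we describe the parts of a coloring on which it is fully symmetric, and we show that they can be shrunk without loss of information. Commutator calculations of the kind used here are standard for groups generated by transvections, see for example \cite{McL}.

For $z\in U$ and a functional $\varphi$ with $\varphi(z)=0$, let $T(z,\varphi)$ be the transvection $x\mapsto x+\varphi(x)z$. We allow $z=0$ and $\varphi=0$. We have $T(z,\varphi)T(z',\varphi)=T(z+z',\varphi)$, the same rule in the second variable, and $T(\lambda z,\varphi)=T(z,\lambda\varphi)$. With $[g,h]=ghg^{-1}h^{-1}$, multiplying out gives
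\begin{equation}\label{comm}
[T(z,\psi),\,T(y,\varphi)]=T(z,\varphi)\quad\text{if }\ \psi(y)=1\ \text{ and }\ \psi(z)=\varphi(y)=\varphi(z)=0\,.
\end{equation}

Let $(Z,N)$ be a pair of subspaces of $U$. Its \emph{transvections} are the maps $T(z,\varphi)$ with $z\in Z$, $\varphi\in N^\perp$ and $\varphi(z)=0$. The pair is \emph{free} if all its transvections lie in $\Aut(U)$. Its \emph{rank} is $\dim Z/(Z\cap N)$, which is the rank of the evaluation pairing between $Z$ and $N^\perp$. It is \emph{contained} in a pair $(Z',N')$ if $Z\subset Z'$ and $N\supset N'$.

The \emph{restriction} of $(Z,N)$ to a subspace $A$ is $(Z\cap A,N\cap A)$. Restriction does not increase the rank. It preserves freeness, because a functional on $A$ vanishing on $N\cap A$ extends to a functional in $N^\perp$.

\begin{lemma}\label{L-MERGE}
Let $(Z,N)$ and $(Z',N')$ be free pairs of rank at least $4$, and let $Z'\not\subset N$. Then the pairs $(Z+Z',N')$ and $(Z,N\cap N')$ are free.
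\end{lemma}

\begin{proof}
Let $G=\Aut(U)$. Let $C$ be the set of vectors $z$ such that $T(z,\varphi)\in G$ for all $\varphi\in N'^\perp$ with $\varphi(z)=0$. We claim that $z\in C$ as soon as $T(z,\psi)\in G$ for all $\psi$ in some subspace $\Psi$ that annihilates $z$ and has codimension at most $2$ in $N'^\perp$. Indeed, given $\varphi$, the pairing between $Z'\cap\ker\varphi$ and $\Psi$ has rank at least $4-3$. So we can choose $y\in Z'\cap\ker\varphi$ and $\psi\in\Psi$ with $\psi(y)=1$ and apply (\ref{comm}). For $z,z'\in C$ we may take $\Psi=N'^\perp\cap\langle z,z'\rangle^\perp$, and it follows that $C$ is a subspace.

Dually, let $D$ be the set of functionals $\varphi$ such that $T(z,\varphi)\in G$ for all $z\in Z\cap\ker\varphi$. The same argument shows that $\varphi\in D$ as soon as this holds for all $z$ in a subspace of $Z\cap\ker\varphi$ of codimension at most $2$ in $Z$, and that $D$ is a subspace. Clearly $Z'\subset C$ and $N^\perp\subset D$.

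Choose $y_0\in Z'$ and $\psi_0\in N^\perp$ with $\psi_0(y_0)=1$. If $\varphi\in N'^\perp$ and $\varphi(y_0)=0$, then (\ref{comm}) gives $T(z,\varphi)\in G$ for all $z\in Z\cap\ker\varphi\cap\ker\psi_0$, and hence $\varphi\in D$. Therefore the claim applies to every $z\in Z$ with $\Psi=N'^\perp\cap\langle y_0,z\rangle^\perp$. Thus $Z\subset C$, which is the same statement as $N'^\perp\subset D$. We conclude that $Z+Z'\subset C$ and $N^\perp+N'^\perp\subset D$.
\end{proof}

A \emph{level} of $U$ is a free pair of rank at least $s$ that is contained in no other free pair. Every free pair of rank at least $s$ is contained in a level. We write $P=(Z_P,N_P)$ for a level and $d_P$ for its rank, and we define
$$
P\le Q\iff Z_Q\not\subset N_P\,.
$$
By Lemma~\ref{L-MERGE} and maximality, $P\le Q$ implies $Z_P\subset Z_Q$ and $N_P\subset N_Q$. The converse holds because $Z_P\not\subset N_P$. Hence $\le$ is a partial order, and
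\begin{equation}\label{order}
P\le Q\iff Z_P\subset Z_Q\text{ and }N_P\subset N_Q\,,\qquad\qquad P\not\le Q\iff Z_Q\subset N_P\,.
\end{equation}
We write $P\parallel Q$ if $P$ and $Q$ are incomparable.

We will use the following observation several times. Let $(Z_i,N_i)$, $i\in[r]$, be pairs with $Z_i\subset N_j$ whenever $i<j$, and let $W_i$ be a complement of $Z_i\cap N_i$ in $Z_i$. Then
\begin{equation}\label{tri}
w_1+\dots+w_j\notin N_j\quad\text{whenever }w_i\in W_i\text{ and }w_j\ne0\,.
\end{equation}
In particular the sum of the spaces $W_i$ is direct. By (\ref{order}) this applies to the levels listed according to a linear extension of $\le$, so $\sum_Pd_P\le\dim U$.

Let $P$ be a level with $d_P>s$, and let $w\in Z_P$ and $\varphi\in N_P^\perp$ satisfy $\varphi(w)=1$. We say that the hyperplane $A=\ker\varphi$ arises from $U$ by \emph{pruning at $P$}.

\begin{lemma}\label{L-PRUNE}
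In this situation the following holds.
\begin{enumerate}
\item Let $Q$ be a level of $U$. If $P\le Q$ then $w\in Z_Q$, and otherwise $Z_Q\subset A$. If $Q\le P$ then $N_Q\subset A$, and otherwise $w\in N_Q$.
\item Restriction to $A$ is an isomorphism between the posets of levels of $U$ and of $A$. It lowers the rank of $P$ by one and preserves the other ranks.
\item The colors in $U$ are determined by the colors in $A$ and the pair of subspaces $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from (\ref{order}), and it implies the statement on ranks in part 2.

Let $T(z,\psi)$ be any transvection of $A$. We extend it to a transvection $T$ of $U$ by setting $\psi(w)=0$. We claim that every tuple $\bar x\in U^k$ is moved into $A^k$ by some transvection $g$ of $P$ that commutes with $T$.

Let $B=N_P+\langle z,\bar x\rangle$. The image of $Z_P\cap\ker\psi$ in $U/N_P$ has dimension at least $d_P-1>k+1$, so $Z_P\cap\ker\psi\not\subset B$. The space $Z_P\cap\ker\psi$ contains $w$, so it is spanned by its vectors $y$ with $\varphi(y)=1$. We take such a vector $y$ outside $B$, and a functional $\varphi'\in B^\perp$ with $\varphi'(y)=1$. Then $g=T(y,\varphi'-\varphi)$ is a transvection of $P$. It commutes with $T$ because $\psi(y)=0$ and $(\varphi'-\varphi)(z)=0$. Finally $\varphi\circ g=\varphi'$, so $g\bar x\in A^k$. This proves the claim.

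Part 3 is the case when $T$ is the identity. If $T(z,\psi)\in\Aut(A)$, the claim gives
$$
\chi(T\bar x)=\chi(gT\bar x)=\chi(Tg\bar x)=\chi(g\bar x)=\chi(\bar x)\,,
$$
so $T\in\Aut(U)$. Hence for each free pair $(Z,N)$ of $A$ the pair $(Z,N+\langle w\rangle)$ is free in $U$ and has the same rank. It follows that each free pair of $A$ of rank at least $s$ is contained in the restriction of a level of $U$.

The restrictions of levels have positive rank. So (\ref{order}) shows that $Q\le Q'$ if and only if $Z_{Q'}\cap A\not\subset N_Q\cap A$. Consequently, if the restriction of $Q$ is contained in that of $Q'$, then $Q\le Q'$ and $Q'\le Q$. The restrictions are therefore distinct, they are exactly the levels of $A$, and they are ordered as in $U$.
\end{proof}

\section{Automorphism groups}

The goal of this section is Proposition~\ref{P-AUT}. It says that levels are the only reason why $|\Aut(U)|$ can be much larger than $|\GL(U)|^{1/2}$. We begin with a known fact.

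\begin{lemma}[\cite{Asch}, \cite{Lie}]\label{L-IRR}
There is a constant $c_0$ such that for $m\ge5$ every irreducible subgroup $H$ of $\GL_m(q)$ not containing $\SL_m(q)$ has order at most $q^{m^2/2+c_0m}$.
\end{lemma}

\begin{proof}
Let $\bar H$ be the image of $H$ in $\PGL_m(q)$, and let $K$ be a maximal subgroup of $\bar H\cdot\PSL_m(q)$ that contains $\bar H$. Then $K$ is irreducible and does not contain $\PSL_m(q)$. Liebeck's theorem \cite{Lie} says that such a $K$ belongs to one of Aschbacher's geometric classes, or is an alternating or symmetric group of degree at most $m+2$, or has order less than $q^{3m}$.

The geometric subgroups are listed in \cite[Chapter 4]{KL}. Up to a factor $q^{O(m)}$, the irreducible ones have order at most $b!\,q^{m^2/b}$ with $2\le b\le m$ (imprimitive and extension field subgroups), $q^{m^2/2}$ (subfield and classical subgroups), or $q^{m^2/4}$ (the remaining classes). All these bounds are at most $q^{m^2/2+O(m)}$.
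\end{proof}

In the next two lemmas $G$ is any subgroup of $\GL(U)$, $n=\dim U$, and $0=U_0\subset U_1\subset\dots\subset U_h=U$ is a composition series of $U$ as a $G$-module. Its \emph{sections} are the spaces $M_a=U_a/U_{a-1}$, and $m_a=\dim M_a$. We call $M_a$ \emph{isolated} if $m_a\ge s$ and some subgroup of $G$ induces $\SL(M_a)$ on $M_a$ and the identity on all other sections.

\begin{lemma}\label{L-LEVI}
The image $\bar G$ of $G$ in $\prod_a\GL(M_a)$ satisfies
$$
\log_q|\bar G|\le\frac12\sum_am_a^2+\frac12\sum_{M_a\text{ isolated}}m_a^2+c_1n\,,\quad\text{where }c_1=\max(c_0,s)+2\,.
$$
\end{lemma}

\begin{proof}
Call $M_a$ \emph{full} if $m_a\ge s$ and the group induced on it by $G$ contains $\SL(M_a)$. On any other section $G$ induces a group of order at most $q^{m_a^2/2+(c_1-2)m_a}$. This is trivial for $m_a<s$ and is Lemma~\ref{L-IRR} otherwise. Let $H$ be the kernel of the action of $\bar G$ on the sections that are not full.

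On a full section the image of $H$ is normalized by $\SL(M_a)$, so it either contains $\SL(M_a)$ or consists of scalars. Let $J$ be the set of indices where the first possibility occurs. Let $H_0$ consist of the elements of $H$ that have determinant $1$ on each section in $J$ and are trivial on all other sections. Then $[H:H_0]\le q^n$. As $H_0$ contains the commutator subgroup of $H$, it maps onto $\SL(M_a)$ for each $a\in J$.

The map from $H_0$ to $\prod_{a\in J}\PSL(M_a)$ has kernel of order at most $q^n$, and its image is a subdirect product of nonabelian simple groups. By Scott's lemma \cite{Scott}, such a product is a direct product of full diagonal subgroups, one for each block of a partition of $J$. The groups $\PSL(M_a)$ in one block are isomorphic, so the sections in it have a common dimension $m$, and the block contributes a factor at most $q^{m^2}$. If the block has at least two elements, this is at most $q^{m^2/2}$ per section.

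If the block is $\{a\}$, then a subgroup of $H_0$ maps onto $\PSL(M_a)$ and is scalar on the other sections. Its commutator subgroup shows that $M_a$ is isolated. Multiplying all the bounds gives the lemma.
\end{proof}

\begin{lemma}\label{L-ISOL}
If $M_a$ is isolated, then there is a pair $(Z,N)$ of rank $m_a$ whose transvections all lie in $G$ and do not all act trivially on $M_a$.
\end{lemma}

\begin{proof}
Let $M=M_a$, and let $L$ be a subgroup of $G$ that induces $\SL(M)$ on $M$ and the identity on the other sections. The main step is to find transvections of $U$ inside $L$.

Let $\theta\in\SL_2(q)$ be the multiplication by an element of order $q+1$ in $\mathbb{F}_{q^2}$. This element lies in no proper subfield of $\mathbb{F}_{q^2}$. Thus $\mathbb{F}_p[\theta]$ is a field with $q^2$ elements, it contains all scalar matrices, and $\theta-1$ is invertible. Write $M=M'\oplus M''$ with $M'=\F^2\oplus\F^2$. Let $\bar g,\bar h\in\SL(M)$ act trivially on $M''$ and act on $M'$ by
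$$
\bar g=\begin{pmatrix}\theta&0\\0&1\end{pmatrix},\qquad
\bar h=\begin{pmatrix}1&0\\ \beta&\theta\end{pmatrix},
$$
where $\beta$ is a $2\times2$ matrix of rank one. The matrix $\bar h$ is conjugate to $\mathrm{diag}(1,\theta)$. So both maps have order $q+1$, and $\bar g-1$ and $\bar h-1$ have rank two. The images of $\bar g-1$ and $\bar h-1$ span $M'$, and no nonzero vector of $M'$ is fixed by both maps.

Choose lifts $g,h\in L$ of order prime to $p$, by taking suitable powers of arbitrary lifts. By Maschke's theorem, $g$ is similar to the direct sum of its actions on the sections, so $g-1$ has rank two. Since $(g-1)U_a$ already has dimension two, $(g-1)U\subset U_a$. The same holds for $h$. Therefore
$$
W=(g-1)U+(h-1)U
$$
is a subspace of $U_a$ that is invariant under $g$ and $h$ and projects isomorphically onto $M'$. The common fixed space of $g$ and $h$ has codimension at most four and meets $W$ trivially, so it is a complement of $W$.

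Thus the group generated by $g$ and $h$ acts on $W$ by the displayed matrices and fixes a complement pointwise. On $W$ we have
$$
[g,h]=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix},\quad\text{where }\xi=\beta(\theta^{-1}-1)\text{ has rank one.}
$$
Conjugation by $h$ replaces $\xi$ with $\theta\xi$, and multiplication of such matrices adds their corners. So $\xi$ can be replaced with any element of $\mathbb{F}_p[\theta]\xi$, in particular with $\lambda\xi$ for $\lambda\in\F$. We have found $z$ and $\varphi$ such that $T(\lambda z,\varphi)\in L$ for all $\lambda\in\F$ and $T(z,\varphi)$ is nontrivial on $M$. As this transvection preserves the series, $z\in U_a\setminus U_{a-1}$ and $\varphi(U_{a-1})=0$.

Fix a basis $(u_j)$ of $M$, indexed modulo $m_a$, with dual basis $(u_j^*)$. The group $\SL(M)$ is transitive on pairs consisting of a nonzero vector and a nonzero functional vanishing on it. Conjugating in $L$, we therefore obtain for each $j$ a vector $z_j\in U_a$ lifting $u_j$ and a functional $\varphi_{j+1}\in U_{a-1}^\perp$ inducing $u_{j+1}^*$, such that $T(\lambda z_j,\varphi_{j+1})\in L$ for all $\lambda$.

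Now $\varphi_i(z_j)=\delta_{ij}$, so $U=Z\oplus N$, where $Z$ is spanned by the $z_j$ and $N=\bigcap_j\ker\varphi_j$. By (\ref{comm}), $L$ contains $T(\lambda z_i,\varphi_j)$ for all $i\ne j$. These maps generate $\SL(Z)$, acting trivially on $N$, and this group contains all transvections of $(Z,N)$.
\end{proof}

\begin{proposition}\label{P-AUT}
Every coloring $U$ of dimension $n$ satisfies
$$
\log_q|\Aut(U)|\le\frac{n^2}{2}+\frac12\sum_Pd_P^2-\sum_{\{P,Q\}:\,P\parallel Q}(d_Pd_Q-1)+c_1n\,,
$$
where $P$ and $Q$ run over the levels of $U$.
\end{proposition}

\begin{proof}
List the levels as $P_j=(Z_j,N_j)$, $j\in[r]$, according to a linear extension, and let $d_j$ be their ranks. Let $G$ be the subgroup of $\Aut(U)$ that fixes every level. Its index is at most the number of linear extensions, hence at most $2^\iota\le q^\iota$, where $\iota$ is the number of incomparable pairs. By (\ref{order}) the transvections of every level lie in $G$.

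Choose complements $W_j$ as in (\ref{tri}), and set $S_j=Z_1+\dots+Z_j$ and $R_j=S_j\cap N_j$. Then
$$
0\subset R_1\subset S_1\subset R_2\subset\dots\subset S_r\subset U
$$
is a $G$-invariant flag and $S_j=R_j\oplus W_j$. The transvections of $P_j$ induce all transvections of $S_j/R_j$. So we can refine the flag to a composition series that has every $S_j/R_j$ as a section.

The transvections of $P_j$ act trivially on all sections other than $S_j/R_j$. The pair given by Lemma~\ref{L-ISOL} is contained in a level, so every isolated section is one of the $S_j/R_j$. By Lemma~\ref{L-LEVI},
$$
\log_q|\bar G|\le\tfrac12\sum_am_a^2+\tfrac12\sum_jd_j^2+c_1n\,.
$$

It remains to count the elements $1+x$ of $G$ that are trivial on all sections. Choose a basis adapted to the series that includes a basis of each $W_j$. The conditions $xU_a\subset U_{a-1}$ leave $q^{(n^2-\sum m_a^2)/2}$ possibilities for $x$. In this count each basis vector $w\in W_j$ may be sent anywhere in $R_j$, but in fact $xw\in R_j\cap Z_j$.

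The sum of the spaces $W_i$ with $i<j$ and $P_i\parallel P_j$ lies in $R_j$. It meets $Z_j$ trivially by (\ref{tri}), since $Z_j\subset N_i$ for these $i$. Thus $R_j\cap Z_j$ has codimension at least $\sum d_i$ in $R_j$, the sum being over the same indices. In total the number of possibilities for $x$ drops by a factor at least $q^{d_id_j}$ for each incomparable pair $\{P_i,P_j\}$. Combining the three estimates proves the proposition.
\end{proof}

\section{Critical colorings}

A coloring with few automorphisms may have a hyperplane with very many, for instance when all its structure is visible only in tuples containing one particular vector. So we cannot reach a prescribed dimension by deleting arbitrary vectors. Instead we introduce a monotone measure of complexity and maximize it among the subspaces of bounded dimension.

A \emph{ladder} in $U$ is a possibly empty sequence $\mathcal{L}$ of free pairs $(Z_i,N_i)$, $i\in[r]$, such that $Z_i\subset Z_j\cap N_j$ whenever $i<j$. Let $\rho_i$ be their ranks, and set $Z_0=0$ and $Z_{r+1}=N_{r+1}=U$. The \emph{gaps} of $\mathcal{L}$ are the numbers $g_i=\dim(Z_i\cap N_i)/Z_{i-1}$ for $i\in[r+1]$. We define
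$$
\kappa(\mathcal{L})=\dim U-\sum_{i=1}^r(\rho_i-\sigma)=r\sigma+\sum_{i=1}^{r+1}g_i
\qquad\text{and}\qquad
\mu(\mathcal{L})=\sum_{i=1}^{r+1}\dim N_i/Z_{i-1}\,.
$$
The \emph{complexity} $(\kappa(U),\mu(U))$ of $U$ is the lexicographic minimum of $(\kappa(\mathcal{L}),\mu(\mathcal{L}))$ over all ladders. Ladders attaining it are \emph{optimal}. Complexities are always compared lexicographically. The empty ladder shows that $\kappa(U)\le\dim U$. By (\ref{order}), every chain of levels is a ladder.

\begin{lemma}\label{L-COMPL}
Let $A$ be a subspace of a coloring $U$.
\begin{enumerate}
\item Every optimal ladder is a chain of levels.
\item The complexity of $A$ is at most that of $U$. If they are equal, then every optimal ladder of $U$ restricts to an optimal ladder of $A$ with the same gaps.
\item If the complexities are equal and $A$ is a hyperplane, then $A$ arises from $U$ by pruning.
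\end{enumerate}
\end{lemma}

\begin{proof}
1. Deleting a pair of rank less than $s$ lowers $\kappa$, so all pairs of an optimal ladder have rank at least $s$. Let $P_i$ be a level containing the $i$-th pair. For $i<j$ we have $Z_j\supset Z_i\not\subset N_i$, and so $P_i\le P_j$. Thus the distinct $P_i$ form a ladder. If one level contains several of the pairs, then by (\ref{tri}) its rank is at least the sum of their ranks, and the new ladder has smaller $\kappa$. So the $P_i$ are distinct. If one of them were larger than the original pair, the new ladder would have smaller $\mu$ and no larger $\kappa$.

2. The restriction of a ladder to $A$ is a ladder. Neither a gap nor a number $\dim N_i/Z_{i-1}$ can increase under restriction. This gives the inequality. If the ladder is optimal and the complexities are equal, none of these numbers can decrease, and the restricted ladder is optimal.

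3. Take an optimal ladder of $U$, and consider the first term of the flag
$$
Z_1\cap N_1\subset Z_1\subset Z_2\cap N_2\subset\dots\subset Z_r\subset U
$$
that is not contained in $A$. As the gaps do not change, this term is some $Z_i$ with $i\le r$. Then $Z_{i-1}\subset A$, and since $\dim N_i/Z_{i-1}$ does not change, also $N_i\subset A$. The restriction of the level $(Z_i,N_i)$ has rank $\rho_i-1$, which is at least $s$ by parts 1 and 2. So $A$ arises by pruning at this level.
\end{proof}

A coloring is \emph{critical} if each of its proper subspaces has smaller complexity.

\begin{proposition}\label{P-CRIT}
A critical coloring $U$ of dimension $n$ has at most $q^{n^2/2+(c_1+s)n}$ automorphisms.
\end{proposition}

\begin{proof}
Call $v_P=d_P-\sigma>0$ the \emph{weight} of a level $P$. An optimal ladder is a chain of maximum total weight. We claim that every level $P$ satisfies
\begin{equation}\label{bal}
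\sum_{Q:\,Q\parallel P}v_Q\ge v_P-1\,.
\end{equation}

Suppose not. Then $v_P>1$, so $d_P>s$ and we can prune at $P$, obtaining a hyperplane $A$. We identify the levels of $U$ and $A$ by Lemma~\ref{L-PRUNE}. In both colorings $P$ is heavier than all levels incomparable with it together. So a chain that misses $P$ gains weight if we remove its members incomparable with $P$ and insert $P$. Hence all optimal ladders of $U$ and of $A$ pass through $P$. By part 1 of Lemma~\ref{L-PRUNE}, a chain through $P$ has the same $\kappa$ and $\mu$ in $U$ as in $A$. Thus $A$ and $U$ have equal complexity, a contradiction.

We multiply (\ref{bal}) by $v_P$ and sum over $P$. Since $d_Pd_Q-1\ge v_Pv_Q$ and $v_P(v_P-1)\ge d_P^2-2sd_P$, we get
$$
\sum_{\{P,Q\}:\,P\parallel Q}(d_Pd_Q-1)\ge\frac12\sum_Pv_P(v_P-1)\ge\frac12\sum_Pd_P^2-sn\,.
$$
The bound now follows from Proposition~\ref{P-AUT}.
\end{proof}

\begin{proposition}\label{P-GROW}
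If $n\in\mathbb{N}$ and $\kappa(U)>n$, then $U$ has a critical subspace $A$ with $n-k\le\dim A\le n$.
\end{proposition}

\begin{proof}
Among the subspaces of dimension at most $n$ consider those of maximum complexity, and let $A$ be one of them with the least dimension. Then $A$ is critical. We assume that $\dim A\le n-k-1$ and construct a ladder of $U$ with $\kappa\le n$.

Call a subspace $B$ \emph{near} if $A\subset B$ and $\dim B/A\le k+1$. By the choice of $A$ and Lemma~\ref{L-COMPL}, all near subspaces have the same complexity. Moreover, if $B\subset B'$ are near, then $B$ arises from $B'$ by repeated pruning. By Lemma~\ref{L-PRUNE}, each level $P$ of $A$ is thus the restriction of a unique level $(Z_P(B),N_P(B))$ of each near $B$. These levels are compatible under restriction and are ordered as in $A$.

Let $\widetilde Z_P=\bigcup_BZ_P(B)$ and $\widetilde N_P=\bigcup_BN_P(B)$. Whether a vector $v$ belongs to one of these sets is decided in $A+\langle v\rangle$. Hence
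$$
\widetilde Z_P\cap B=Z_P(B)\quad\text{and}\quad\widetilde N_P\cap B=N_P(B)
$$
for every near $B$. Any $k+1\ge2$ vectors lie in a near subspace, so $\widetilde Z_P$ and $\widetilde N_P$ are subspaces. They form a free pair of $U$, because the equality $\chi(T(z,\varphi)\bar x)=\chi(\bar x)$ can be checked in the near subspace $A+\langle z,\bar x\rangle$.

For each $v\notin A$, the space $A$ arises from $A+\langle v\rangle$ by pruning at some level. Let $P(v)$ be the corresponding level of $A$, so that $v\in A+\widetilde Z_{P(v)}$. We claim that any two levels $P(v)$ and $P(v')$ are comparable. Let $B=A+\langle v,v'\rangle$. When we pass from $B$ to $A$, the sum of the ranks of all levels drops by $\dim B/A$, by Lemma~\ref{L-PRUNE}. The sum of the ranks in an optimal ladder of $B$ drops by the same amount, because its gaps do not change. So every level whose rank drops lies on this ladder. The ranks of $P(v)$ and $P(v')$ do drop, which proves the claim.

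Let $P_1<\dots<P_r$ be all the levels of the form $P(v)$. The corresponding pairs $(\widetilde Z_i,\widetilde N_i)$ form a ladder $\mathcal{L}$ of $U$. Let $i\in[r+1]$ and $v\in\widetilde N_i\setminus A$, and let $P(v)=P_j$. Part 1 of Lemma~\ref{L-PRUNE}, applied in $A+\langle v\rangle$, shows that $j<i$. Hence
$$
\widetilde N_i\subset A+\widetilde Z_{i-1}\quad\text{for all }i\in[r+1]\,.
$$
It follows that $\mathcal{L}$ has the same gaps as its restriction to $A$. That restriction is a chain of levels, so its value of $\kappa$ is at most $\dim A$. Therefore $\kappa(U)\le\kappa(\mathcal{L})\le\dim A\le n$, contrary to the assumption.
\end{proof}

\section{The final part of the proof of Theorem~\ref{T1}}

An ideal is \emph{tame} if $\kappa$ is bounded on it. We first derive an exact formula for the growth function of a tame ideal, and then we combine it with the results of the previous section.

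\subsection{Counting in tame ideals}\label{S-TAME}

Let $X$ be an ideal with $\kappa(U)\le m$ for all $U\in X$, where $m\in\mathbb{N}$. Let $t=\max(s,m+1)$, and call a level \emph{big} if its rank is at least $t$.

The levels of $U\in X$ outside an optimal ladder have total rank at most $\kappa(U)\le m$. So the big levels lie on this ladder and form a chain $(Z_1,N_1)<\dots<(Z_r,N_r)$. We write their ranks as $t+e_1,\dots,t+e_r$, and we call $U$ \emph{reduced} if all $e_i$ are zero. An optimal ladder has at most $m$ levels and the sum of its gaps is at most $m$. Hence
\begin{equation}\label{bounded}
\dim U-(e_1+\dots+e_r)\le m+mt\,.
\end{equation}

A \emph{standard basis} of $U$ is an ordered basis that consists of a basis of a subspace $A$ followed by bases of subspaces $E_1,\dots,E_r$, where for all $i$ we have $\dim E_i=e_i$ and
$$
Z_i=(Z_i\cap A)\oplus E_1\oplus\dots\oplus E_i\,,\qquad N_i=(N_i\cap A)\oplus E_1\oplus\dots\oplus E_{i-1}\,.
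$$
Its \emph{type} is $(A,e)$, where $e=(e_1,\dots,e_r)$ and $A$ is viewed, through its basis, as a coloring of $\F^a$.

If $U$ is reduced, every ordered basis is standard. Otherwise let $i$ be the last index with $e_i>0$. By Lemma~\ref{L-PRUNE}, we obtain each standard basis exactly once as follows: choose $w\in Z_i$ and $\varphi\in N_i^\perp$ with $\varphi(w)=1$, and append $w$ to a standard basis of $\ker\varphi$.

By induction, standard bases exist, and $A$ is a reduced member of $X$ whose big levels are the restrictions of those of $U$. By part 3 of Lemma~\ref{L-PRUNE}, the colors of $U$ written in a standard basis depend only on its type. We denote the resulting coloring of the coordinate space by $A[e]$.

Let $D_A$ be the set of vectors $e$ for which the type $(A,e)$ occurs in $X$. Deleting a vector of any $E_i$ from a standard basis is a pruning, and it leaves a standard basis. Thus
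\begin{equation}\label{down}
e\in D_A\ \text{ and }\ 0\le e'\le e\quad\text{imply}\quad e'\in D_A\ \text{ and }\ A[e']\preceq A[e]\,.
\end{equation}

\begin{proposition}\label{P-TAME}
Every tame ideal is in case 1 or 2 of Theorem~\ref{T1}.
\end{proposition}

\begin{proof}
Let $\eta(j)=\prod_{i=1}^j(1-q^{-i})$, so that $|\GL_j(q)|=q^{j^2}\eta(j)$ and $1/4<\eta(j)\le1$. For a type $(A,e)$, let $z_i$ be the dimension of $Z_i\cap A$ and let $\nu_i$ be the codimension of $N_i\cap A$ in $A$.

In the recursive step above we have $\dim Z_i=z_i+e_1+\dots+e_i$ and $\codim N_i=\nu_i+e_i$. The number of choices of $(w,\varphi)$ is $q^{\dim Z_i+\codim N_i-1}(1-q^{-t-e_i})$. So by induction $A[e]$ has exactly
$$
b(A,e)=|\GL_a(q)|\;q^{\sum_i(z_i+\nu_i)e_i+\sum_{i\le j}e_ie_j}\;\prod_i\frac{\eta(t+e_i)}{\eta(t)}
$$
standard bases.

Consider an ordered basis of $\F^n$ and a type $(A,e)$ with $e\in D_A$ and $a+\sum e_i=n$. There is exactly one member of $X_n$ for which this basis is standard of this type. We count the pairs formed by a member of $X_n$ and one of its standard bases, giving each pair the weight $1/b(A,e)$. This yields
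\begin{equation}\label{exact}
|X_n|=\sum_A\ \sum_{\substack{e\in D_A\\ a+\sum e_i=n}}
q^{\sum_{i<j}e_ie_j+\sum_i(2a-z_i-\nu_i)e_i}\cdot\frac{\eta(n)}{\eta(a)}\prod_i\frac{\eta(t)}{\eta(t+e_i)}\,.
\end{equation}

By (\ref{bounded}) there are only finitely many $A$. By (\ref{down}) and Dickson's lemma, each $D_A$ has finitely many minimal non-members. So there is a constant $M$ such that membership in $D_A$ depends only on the numbers $\min(e_i,M)$. Hence $D_A$ splits into finitely many disjoint \emph{cones}. In a cone the coordinates in some set $J$ take all values $\ge M$ and the other coordinates are fixed. Cones with $J=\emptyset$ contribute nothing to (\ref{exact}) for large $n$.

Take a cone with $|J|=j\ge1$. On it $\sum_{i\in J}e_i=n-a'$ for an integer constant $a'$. Up to an additive constant, the exponent of $q$ in (\ref{exact}) is
$$
\sum_{i,i'\in J,\ i<i'}e_ie_{i'}+\sum_{i\in J}\lambda_ie_i
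$$
with integer constants $\lambda_i$. After the substitution $e_i=(n-a')/j+u_i$ it becomes
$$
\Big(1-\frac1j\Big)\frac{(n-a')^2}{2}+\frac{n-a'}{j}\sum_{i\in J}\lambda_i-\sum_{i\in J}\Big(\frac{u_i^2}{2}-\lambda_iu_i\Big)\,.
$$
The sum of $q^{-\sum(u_i^2/2-\lambda_iu_i)}$ over the admissible vectors $u$ is bounded above by a constant. For large $n$ it is also bounded below by a positive constant, since it has a term with all $|u_i|\le1$. So the cone contributes $\Theta(q^{(1-1/j)n^2/2+bn/j})$ for an integer $b$. If some cone has $j\ge2$, the largest of these contributions puts $X$ in case 2.

Otherwise, for large $n$ each contributing cone gives a single term. It has the form $Cq^{bn}\eta(n)/\eta(n-a'')$ with constants $C\in\mathbb{Q}$, $b\in\mathbb{Z}$ and $a''\in\mathbb{N}_0$. So $|X_n|$ is eventually a Laurent polynomial in $q^n$ with rational coefficients. After we clear denominators, the part with negative powers takes integer values and tends to zero. Thus this part vanishes, and $X$ is in case 1.
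\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}(Proof of Theorem~\ref{T1}.) The three cases clearly exclude each other. If $X$ is tame, we apply Proposition~\ref{P-TAME}. Otherwise let $n\in\mathbb{N}$ and take $U\in X$ with $\kappa(U)>n$, so that $\dim U>n$. By Proposition~\ref{P-GROW}, $U$ has a critical subspace $A$ of dimension $a$ with $n-k\le a\le n$. Let $B\supset A$ be an $n$-dimensional subspace of $U$.

The ordered bases of $A$ produce $|\GL_a(q)|/|\Aut(A)|$ distinct colorings of $\F^a$. Each of these bases extends to a basis of $B$, so each of these colorings is the restriction of a member of $X_n$ to the first $a$ coordinates. By Proposition~\ref{P-CRIT},
\begin{equation}\label{lower}
|X_n|\ge\frac{|\GL_a(q)|}{|\Aut(A)|}\ge\frac14\,q^{a^2/2-(c_1+s)a}\ge q^{n^2/2-cn}\,,\quad\text{where }c=c_1+s+k+2\,.
\end{equation}
\end{proof}

\begin{proof}(Proof of Corollary~\ref{C1}.) By the previous proof, an ideal $X$ in case 1 or 2 is tame. Each of its members is isomorphic to some $A[e]$, with finitely many possibilities for $A$. By (\ref{down}) and Dickson's lemma, $X$ is well-quasi-ordered.

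Let $X^+$ be the ideal of colorings all of whose proper subspaces belong to $X$. Choose $n$ with $|X_n|<q^{n^2/2-cn}$. Suppose that some $U\in X^+$ has $\kappa(U)>n$. Then the subspace $B$ in the previous proof is proper and so belongs to $X$, and (\ref{lower}) contradicts the choice of $n$. Thus $X^+$ is tame, and hence well-quasi-ordered. The minimal colorings outside $X$ lie in $X^+$ and form an antichain up to isomorphism, so there are finitely many of them.
\end{proof}

\section{Ordered hypergraphs and the proof of Theorem~\ref{T2}}

We now lift the ideals studied in \cite{HK} to vector spaces. An \emph{ordered hypergraph} is a map $\psi\colon\binom{[n]}{k}\to[l]$. An \emph{ordered ideal} $Y$ is a set of ordered hypergraphs that is closed under restricting to a set of vertices and relabeling these in increasing order. Let $Y_n$ be the set of its members on $[n]$. Let $Y_n^*\subset Y_n$ consist of those that are preserved by no transposition $(i,i+1)$.

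Given a complete flag $V_0\subset V_1\subset\dots\subset V_n=U$ with $\dim V_i=i$, the set of \emph{pivots} of a subspace $S$ is
$$
\piv(S)=\{i\in[n]:\ S\cap V_i\ne S\cap V_{i-1}\}\,.
$$
It has $\dim S$ elements. Let $Y^\uparrow$ consist of all $q$-hypergraphs $S\mapsto\psi(\piv(S))$, for all complete flags and all $\psi\in Y$ of the matching size. (We include in $Y$ the hypergraph with no vertices.) A subspace $A$ inherits a complete flag, and its coloring comes from the restriction of $\psi$ to $\piv(A)$. So $Y^\uparrow$ is an ideal.

Let $f_n=q^{n^2/2+O(n)}$ be the number of complete flags in $\F^n$.

\begin{lemma}\label{L-LIFT}
Every ordered ideal $Y$ satisfies $f_n|Y_n^*|\le|Y^\uparrow_n|\le f_n|Y_n|$.
\end{lemma}

\begin{proof}
The upper bound is clear. Consider the coloring defined by a complete flag and some $\psi\in Y_n^*$, and fix a basis adapted to the flag. The automorphism group contains the stabilizer of the flag. By a theorem of Tits \cite[Chapter IV, \S2.5]{Bou}, every such subgroup of $\GL_n(q)$ is generated by this stabilizer and some of the transpositions of consecutive basis vectors. The colors of the coordinate subspaces show that none of these transpositions is an automorphism.

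So the automorphism group is the stabilizer of the flag, whose only invariant subspaces are the $V_i$. Hence the coloring determines the flag, and then also $\psi$.
\end{proof}

The next construction follows the idea of locally sparse random graphs used in \cite{BBW01}.

\begin{lemma}\label{L-SPARSE}
Let $k\ge3$, $l=2$ and $\gamma>0$. There is an ordered ideal $Y$ such that both $\ln|Y_n|$ and $\ln|Y_n^*|$ equal $((k-2)\gamma+o(1))n^2$.
\end{lemma}

\begin{proof}
Call the $k$-sets of color $2$ edges, and let $F(m)=\gamma m^2/\ln m+3m$. Let $Y$ consist of the ordered hypergraphs in which every set of $m\ge k$ vertices spans at most $F(m)$ edges. This is an ordered ideal. For large $n$ we have $|Y_n|\le(\mathrm{e}n^k/F(n))^{F(n)}$, which gives the upper bound.

For the lower bound fix $\varepsilon\in(0,1)$ and let $M=(1-\varepsilon)\gamma n^2/\ln n$. Make each $k$-subset of $[n]$ an edge independently with probability $\pi=M/\binom nk$. As $k\ge3$, the expected number of edges in an $m$-set is at most
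$$
M(m/n)^k\le(1-\varepsilon)(m/n)F(m)\,.
$$

For $m\le n/\mathrm{e}^3$, the probability that some $m$-set has more than $F(m)$ edges is therefore at most
$$
\binom nm\Big(\frac{\mathrm{e}m}{n}\Big)^{F(m)}\le\Big(\frac{\mathrm{e}^4m^2}{n^2}\Big)^m .
$$
The sum of these bounds over $k\le m\le n/\mathrm{e}^3$ tends to zero. Each larger set fails with probability $\exp(-\Omega(n^2/\ln n))$ by Chernoff's bound, and there are at most $2^n$ such sets. A transposition $(i,i+1)$ preserves the hypergraph with probability
$$
(1-2\pi(1-\pi))^{\binom{n-2}{k-1}}=\exp(-\Omega(n/\ln n))\,.
$$

Thus, with probability tending to one, the random hypergraph lies in $Y_n^*$ and has at least $(1-\varepsilon)M$ edges. Each such outcome has probability at most $\pi^{(1-\varepsilon)M}$, and $\ln(1/\pi)=(k-2+o(1))\ln n$. Hence
$$
\ln|Y_n^*|\ge\big((1-\varepsilon)^2(k-2)\gamma+o(1)\big)n^2\,,
$$
and we let $\varepsilon$ tend to zero.
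\end{proof}

\begin{proof}(Proof of Theorem~\ref{T2}.) By Theorem~\ref{T1} no other exponents occur. The ideals $X^{(r)}$ from Section 1 have exponent $(r-1)/(2r)$, and their union has exponent $1/2$. By Lemmas~\ref{L-LIFT} and \ref{L-SPARSE}, for every $\gamma>0$ there is an ideal $Y^\uparrow$ with exponent $1/2+(k-2)\gamma/\ln q$. The ideal of all two-colored $q$-hypergraphs has exponent $\infty$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T1} also applies to affine-invariant properties. Let $\mathcal{P}$ be a class of $[l]$-valued functions on affine spaces over $\F$ that is closed under affine isomorphisms and restrictions to affine subspaces. Take a vector space $U$, a functional $\lambda$ on it and, if $\lambda\ne0$, a function $f\in\mathcal{P}$ on $\lambda^{-1}(1)$. Color each vector $v$ by $\lambda(v)$, together with $f(v)$ when $\lambda(v)=1$. These colorings form an ideal $X$ with $|X_{n+1}|=(q^{n+1}-1)|\mathcal{P}_n|+1$. So $|\mathcal{P}_n|$ obeys the same trichotomy.

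For $k=1$ and $k=2$ we have determined the exponents only up to $1/2$. The construction in Lemma~\ref{L-SPARSE} needs $k\ge3$, and we do not know whether for binary matroids there is another jump immediately above $1/2$.

We made no attempt to optimize the constant $c$. The alternating bilinear forms, viewed as colorings with $k=2$ and $l=q$, form an ideal with $|X_n|=q^{\binom n2}$. So in general $c$ cannot be less than $1/2$. We expect this example to be essentially the slowest one in case 3.

\begin{hypothesis}
Every ideal in case 3 of Theorem~\ref{T1} satisfies $|X_n|=\Omega\big(q^{\binom n2}\big)$.
\end{hypothesis}

\end{document}
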